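\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A variational solution of Brezis' open problem 2.4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the planar Ginzburg--Landau equation has an entire solution, with modulus tending to one at infinity, which is not a standard vortex. This negative answer to Brezis' Open Problem~2.4 is due to Chen, Liu, Wei and Yang, who found such a solution in at least one of the degrees $8$ and $9$. We obtain it in degree $8$, with the same symmetries, as a limit of mountain pass solutions on large disks. The proof combines a compactness argument based on the Hopf differential, a constrained lower bound for the energy near the radial vortex, and an explicit sphere of maps with smaller energy.
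\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns smooth maps $u:\R^2\to\C$ which satisfy
\begin{equation}\label{equation}
 -\Delta u=u(1-|u|^2)\quad\text{in }\R^2,
 \qquad \lim_{|x|\to\infty}|u(x)|=1.
\end{equation}
Such a map has a winding number $\deg(u,\infty)$ on large circles. In every degree $q\ge1$ there is a standard vortex $V_q=f_q(r)e^{iq\theta}$, where $f_q$ is the positive solution of
\[
 f_q''+\frac1rf_q'-\frac{q^2}{r^2}f_q+f_q(1-f_q^2)=0,
 \qquad f_q(0)=0,\qquad f_q(\infty)=1;
\]
see Herv\'e--Herv\'e \cite{HH}. Brezis \cite[Open Problem~2.4]{Brezis} asked whether the nonconstant solutions of \eqref{equation} are exhausted by these vortices, up to translation, conjugation and a constant phase.

We shall work with the energy and the potential energy,
\[
 E(u;\Omega)=\int_\Omega\Big(\frac12|\nabla u|^2+\frac14(1-|u|^2)^2\Big)dx,
 \qquad \cP(u)=\int_{\R^2}(1-|u|^2)^2\,dx.
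\]
Brezis--Merle--Rivi\`ere \cite{BMR} showed that an entire solution with $\cP(u)<\infty$ satisfies $\cP(u)=2\pi\deg(u,\infty)^2$. It is now known that \eqref{equation} forces $\cP(u)<\infty$ \cite{CWYY,LYYYZ}, although we do not need this fact.

The answer to Brezis' question is positive in degree $\pm1$, by Mironescu \cite{Mironescu}, and for stable solutions, by Liu--Zhao \cite{LZ}. In the other direction, Ovchinnikov--Sigal \cite{OS} proposed to build nonradial solutions from widely separated vortices. Esposito \cite{Esposito} and Kurzke \cite{Kurzke} later found that the coefficient on which this proposal rests is zero.

The problem was settled by Chen--Liu--Wei--Yang \cite{CLWY}, who proved that a nonradial solution exists in degree $8$ or in degree $9$. They study the equation on cones of angle $2\pi/p$, with $8\le p\le9$, and compare the Leray--Schauder degrees at the two ends of this interval. The hardest point is to prevent vortices from escaping as $p$ increases to $9$. For this they expand the potential energy of vortices at mutual distances at least $L$ up to the order $L^{-4}\log L$, using the classification and the nondegeneracy of the vortex of degree one. Their argument also requires a Fredholm theory in weighted H\"older spaces, and the exact Morse indices of both $V_8$ and $V_9$ in a symmetry class.

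We prove their theorem without these tools, and we identify the degree.

\begin{theorem}\label{main}
Let $q=8$. Equation \eqref{equation} has a solution $u\in C^\infty(\R^2;\C)$ with $\deg(u,\infty)=q$ such that
\[
 u\ne\zeta V_q(\,\cdot-a\,)\quad\text{for all }a\in\R^2\text{ and }\zeta\in\C\text{ with }|\zeta|=1.
\]
For $z\in\C$, $r>0$ and $0<\theta<\pi/q$, this solution satisfies
\begin{gather*}
 u(e^{2\pi i/q}z)=u(z),\qquad u(\bar z)=\overline{u(z)},\qquad
 \operatorname{Im}u(re^{i\theta})>0,\\
 \int_{\R^2}(1-|u|^2)^2\,dx=2\pi q^2.
\end{gather*}
\end{theorem}

The proof takes place on a large disk $B_R$, among maps with these symmetries and with boundary value $e^{8i\theta}$. The radial vortex has energy $64\pi\log R+O(1)$. A unit vortex away from the origin appears together with its rotations, and these eight vortices cost about $8\pi\log R$. Configurations with at most seven such orbits are therefore cheaper than $V_8$. Among them we exhibit a sphere $\Sph^3$ on which the involution $u\mapsto-u(e^{i\pi/8}\,\cdot\,)$ acts antipodally. The vortex $V_8$ is fixed by this involution, and it is a strict local minimizer under three linear constraints. The Borsuk--Ulam theorem then produces a solution on $B_R$ whose energy exceeds that of $V_8$ by an amount independent of $R$.

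It remains to let $R\to\infty$. A representation formula for the Hopf differential shows that solutions with this much energy have potential energy tending to $128\pi$, and that none of it is lost between the vortices. If all vortices left the origin, this limit would be an odd multiple of $16\pi$. Since $8$ is even, a solution of degree $8$ survives, and the energy gap distinguishes it from $V_8$. The only numerical input consists of three polynomial inequalities, which we prove by explicit identities, and the value of the third zero of the Bessel function $J_0$.

Several ideas come from earlier work. The symmetry class and the parity observation are those of \cite{CLWY}; compare Proposition~2.8 there. The reduction of the second variation to a scalar form with pointwise constraints is due to del Pino--Liu--Musso--Wei--Yang \cite{DPLMWY}, and it is also used by Rens \cite{Rens}. Our Lemma~\ref{scalar} is a version of the upper bound for the index of $V_8$ in \cite[Proposition~5.1]{CLWY}, and the comparison function in Lemma~\ref{tail} is taken from \cite[Lemma~A.2]{CLWY}. No statement from these three papers is assumed below. The use of the Hopf differential for this equation goes back to Bethuel--Brezis--H\'elein \cite{BBH}, and Comte--Mironescu \cite{CM} related the energy of nonminimizing solutions to their potential energy. Coercivity of a renormalized energy near $V_1$ was proved by Gravejat--Pacherie--Smets \cite{GPS}. Our minimax argument is an instance of the symmetric mountain pass of Ambrosetti--Rabinowitz \cite{AR}, and the sphere is parametrized as in Hobby--Rice \cite{HR}. For the construction of solutions on bounded domains by the heat flow and by the topology of sublevel sets, see \cite{Lin,AB,ZZ}.

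Section~\ref{disks} contains the estimates on disks, and Section~\ref{compactness} the passage to the limit. Section~\ref{near} treats the energy near $V_8$. In Section~\ref{pass} we construct the solutions on disks and prove Theorem~\ref{main}. The polynomial inequalities are verified in Appendix~\ref{radialineq}.

\section{The Ginzburg--Landau equation on large disks}\label{disks}

In this section we fix the class of maps and prove two estimates for solutions of the Dirichlet problem. One bounds the energy by the potential energy. The other bounds $1-|u|^2$ in $L^{3/2}$.

We identify $\R^2$ with $\C$, write $v\cdot w=\operatorname{Re}(\bar vw)$, and denote by $B_R$ the disk of radius $R\ge2$ about the origin. The constants $C,c>0$ never depend on $R$ or on the map considered. From now on $V=V_8$ and $f=f_8$. By \cite{HH}, we have $0<f<1$ and $f'>0$ on $(0,\infty)$, the quotient $f/r^8$ is smooth and positive at zero, and
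\begin{equation}\label{profile}
 f=1-32r^{-2}+O(r^{-4}),\qquad f'=O(r^{-3})\qquad(r\to\infty).
\end{equation}
In particular, the limit
\[
 \gamma=\lim_{T\to\infty}\big(E(V;B_T)-64\pi\log T\big)
\]
exists and is finite.

We call a map \emph{symmetric} if $u(e^{i\pi/4}z)=u(z)$ and $u(\bar z)=\overline{u(z)}$. Such a map is determined by its restriction to the closure of the sector
\[
 \Lambda=\{re^{i\theta}:r>0,\ 0<\theta<\pi/8\},
\]
and sixteen copies of this sector tile the plane. Let $X_R$ be the convex set of symmetric maps $u\in H^1(B_R;\C)$ such that
\[
 |u|\le1,\qquad \operatorname{Im}u\ge0\ \text{ in }\Lambda\cap B_R,
 \qquad u=e^{8i\theta}\ \text{ on }\partial B_R.
\]
For $u\in X_R$ we define the renormalized energy and the potential energy by
\[
 \cE(u)=E(u;B_R)-64\pi\log R-\gamma,\qquad
 \cP_R(u)=\int_{B_R}(1-|u|^2)^2\,dx.
\]

By a \emph{solution in $X_R$} we mean an element of $X_R$ with $-\Delta u=u(1-|u|^2)$ in $B_R$. It is smooth on $\overline{B_R}$. Interior and boundary elliptic estimates on disks of radius one give
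\begin{equation}\label{uniform}
 |\nabla u|+|\nabla^2u|\le C\quad\text{on }\overline{B_R}.
\end{equation}
The function $h=1-|u|^2$ takes values in $[0,1]$, vanishes on $\partial B_R$, and satisfies
\begin{equation}\label{heq}
 -\Delta h+2(1-h)h=2|\nabla u|^2.
\end{equation}

The first lemma collects the consequences of the Pohozaev identity.

\begin{lemma}\label{pohozaev}
Every solution $u$ in $X_R$ satisfies
\begin{gather}
 \cP_R(u)+R\int_{\partial B_R}|\partial_ru|^2=128\pi,\label{poho}\\
 \int_{B_R}\big(|\nabla u|^4+|\nabla h|^2\big)\,dx\le C.\label{four}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the equation by $x\cdot\nabla u$ and integrate. Since the tangential derivative of $u$ on $\partial B_R$ has length $8/R$, we obtain \eqref{poho}.

The map $v=u-(z/R)^8$ vanishes on $\partial B_R$, and $\|v\|_\infty\le2$. Moreover, $\|\Delta v\|_2=\|hu\|_2\le C$ by \eqref{poho}. We integrate $|\nabla v|^4$ by parts and use the inequality $\|\nabla^2v\|_2\le\|\Delta v\|_2$, which holds on convex domains. This gives
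\[
 \|\nabla v\|_4^2\le C\|v\|_\infty\|\nabla^2v\|_2\le C.
\]
Since $|\nabla(z/R)^8|\le C/R$, it follows that $\|\nabla u\|_4\le C$. Finally, testing \eqref{heq} with $h$ gives $\|\nabla h\|_2^2\le2\|h\|_2\|\nabla u\|_4^2\le C$.
\end{proof}

Both of our main estimates come from one representation formula.

\begin{proposition}\label{hopf}
Every solution $u$ in $X_R$ satisfies
\[
 E(u;B_R)\le\frac12\cP_R(u)\log R+C,\qquad \int_{B_R}h^{3/2}\,dx\le C.
\]
\end{proposition}

\begin{proof}
Write $\partial=\partial_z$, and let $\omega=4\,\partial u\,\partial\bar u$ be the Hopf differential. We have $|\omega|\le|\nabla u|^2$, and the equation gives
\[
 \partial_{\bar z}\omega=\Delta u\,\partial\bar u+\partial u\,\Delta\bar u=\tfrac12\partial(h^2).
\]

\emph{Step 1. The Hopf differential controls the gradient.}
Where $u\ne0$, write locally $u=\rho e^{i\vartheta}$. Then $\omega=4(\partial\rho)^2+4\rho^2(\partial\vartheta)^2$, so that
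\[
 |\omega|\ge\rho^2|\nabla\vartheta|^2-|\nabla\rho|^2=|\nabla u|^2-2|\nabla\rho|^2.
\]
Moreover,
\[
 |\nabla\rho|^2=\rho^2|\nabla\rho|^2+h|\nabla\rho|^2\le k,
 \qquad k:=\tfrac14|\nabla h|^2+h|\nabla u|^2.
\]
At a zero of $u$ we have $h=1$, and hence $|\nabla u|^2\le k$. Thus
\begin{equation}\label{control}
 |\nabla u|^2\le|\omega|+2k\quad\text{in }B_R,\qquad \|k\|_1+\|k\|_\infty\le C,
\end{equation}
where the bound on $k$ follows from \eqref{uniform} and Lemma~\ref{pohozaev}.

\emph{Step 2. The representation formula.}
Extend $h$ by zero to a Lipschitz function on the plane. By the Cauchy--Pompeiu formula,
\[
 \omega=\omega_0+\frac1{2\pi}\,\frac1z*\partial(h^2)\quad\text{in }B_R,\qquad
 \omega_0(z)=\frac1{2\pi i}\int_{\partial B_R}\frac{\omega(\zeta)}{\zeta-z}\,d\zeta.
\]
Set $K_1=(z^{-1}-\bar z)\mathbf 1_{\{|z|<1\}}$ and $K_2=z^{-2}\mathbf 1_{\{1<|z|<2R\}}$. The function $z^{-1}-K_1$ is Lipschitz, and its $\partial$ derivative equals $-K_2$ on $B_{2R}$. Moving the derivative onto this function, we find
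\begin{equation}\label{represent}
 \omega=\omega_0+\frac1{2\pi}K_1*\partial(h^2)-\frac1{2\pi}K_2*h^2\quad\text{in }B_R.
\end{equation}

Let $p\in\{1,\frac32\}$. By \eqref{poho}, $\int_{\partial B_R}|\omega|\le C/R$, and therefore
\[
 \|\omega_0\|_{L^p(B_R)}\le CR^{-1}\|z^{-1}\|_{L^p(B_{2R})}\le C.
\]
We also have $K_1\in L^p$ and $\|\partial(h^2)\|_1\le\|h\|_2\|\nabla h\|_2\le C$. Finally, $\|K_2\|_1=2\pi\log(2R)$ and $\|K_2\|_{3/2}\le C$. Young's inequality in \eqref{represent}, together with \eqref{control}, now gives
\[
 \int_{B_R}|\nabla u|^2\,dx\le\cP_R(u)\log R+C,\qquad
 \big\||\nabla u|^2\big\|_{L^{3/2}(B_R)}\le C.
\]
The first inequality is the asserted energy bound. To use the second, write \eqref{heq} as $-\Delta h+2h=2(|\nabla u|^2+h^2)$. Testing with $(h+\varepsilon)^{1/2}-\varepsilon^{1/2}$ and letting $\varepsilon\to0$, we conclude that
\[
 \|h\|_{3/2}\le\big\||\nabla u|^2+h^2\big\|_{3/2}\le C.\qedhere
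\]
\end{proof}

\section{Potential energy quantization and compactness}\label{compactness}

We now show that solutions whose renormalized energy stays above a positive constant converge to an entire solution of degree $8$ other than $V$. We use the following theorem of Brezis--Merle--Rivi\`ere \cite[Theorem~1 and Remark~1.1]{BMR}.

\begin{lemma}\label{bmr}
Let $v$ be a smooth solution of $-\Delta v=v(1-|v|^2)$ in $\R^2$ with $\cP(v)<\infty$. Then $|v(x)|\to1$ as $|x|\to\infty$, and $\cP(v)=2\pi\deg(v,\infty)^2$.
\end{lemma}

\begin{proposition}\label{compact}
Let $\alpha>0$ and $R_n\to\infty$, and let $u_n$ be solutions in $X_{R_n}$ with $\cE(u_n)\ge\alpha$. Then a subsequence converges in $C^1_{\rm loc}(\R^2)$ to a smooth solution $u$ of \eqref{equation} with
\[
 \deg(u,\infty)=8,\qquad \cP(u)=128\pi,\qquad u\ne V.
\]
\end{proposition}

\begin{proof}
Put $h_n=1-|u_n|^2$. Since $E(u_n;B_{R_n})\ge64\pi\log R_n+\gamma$, Proposition~\ref{hopf} and \eqref{poho} imply
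\begin{equation}\label{full}
 \cP_{R_n}(u_n)\to128\pi.
\end{equation}

\emph{Step 1. Translated limits.}
Let $x_n\in B_{R_n}$. By \eqref{uniform}, a subsequence of $u_n(x_n+\cdot\,)$ converges in $C^1$ on bounded sets to a solution $v$, with $|v|\le1$ and with finite potential energy. Its domain is the plane or a half plane. In the second case $|v|=1$ on the boundary line, and the normal derivative of $v$ vanishes there by \eqref{poho}. By \eqref{heq}, the function $1-|v|^2$ is a nonnegative supersolution of $-\Delta+2|v|^2$, so Hopf's lemma shows that it vanishes identically. Consequently, if $\liminf h_n(x_n)>0$, then $v$ is entire, and its degree is nonzero by Lemma~\ref{bmr}.

Taking $x_n=0$, we obtain a symmetric entire limit $u$. It is invariant under the rotation by $\pi/4$, so its degree has the form $8d_0$ with $d_0\in\mathbb Z$.

\emph{Step 2. Decomposition of the potential energy.}
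Start from $\Sigma_n=\{0\}$. Suppose that, along a subsequence, there are points $x_n$ with
\[
 \dist(x_n,\Sigma_n)\to\infty,\qquad \liminf_n h_n(x_n)>0.
\]
We then pass to a subsequence as in Step~1 and add the eight points $e^{ik\pi/4}x_n$ to $\Sigma_n$. The enlarged set is again invariant under the rotation by $\pi/4$, and the distances between its points tend to infinity. The limits at the eight new points differ by rotations of the variable. They have a common degree $d\ne0$, and together they carry the potential energy $16\pi d^2$.

By \eqref{poho}, this procedure stops after a finite number $J\ge0$ of rounds. Let $d_1,\dots,d_J$ be the nonzero degrees obtained, and set
\[
 \Omega_{n,L}=\{x\in B_{R_n}:\dist(x,\Sigma_n)>L\}.
\]
As no further points can be added, we have
\begin{equation}\label{small}
 \lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{\Omega_{n,L}}h_n=0.
\end{equation}
The $L^{3/2}$ bound of Proposition~\ref{hopf} gives $\int_{\Omega_{n,L}}h_n^2\le C\sup_{\Omega_{n,L}}h_n^{1/2}$, and hence
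\begin{equation}\label{noneck}
 \lim_{L\to\infty}\limsup_{n\to\infty}\int_{\Omega_{n,L}}h_n^2\,dx=0.
\end{equation}

\emph{Step 3. Parity.}
By \eqref{full}, \eqref{noneck} and Lemma~\ref{bmr},
\[
 128\pi=2\pi(8d_0)^2+16\pi\sum_{j=1}^Jd_j^2.
\]
By \eqref{small}, the map $u_n$ has no zero in $\overline{\Omega_{n,L}}$ when $L$ and then $n$ are large. Additivity of the degree gives $8=8d_0+8\sum_{j=1}^Jd_j$. Thus
\[
 8=8d_0^2+\sum_{j=1}^Jd_j^2,\qquad 1=d_0+\sum_{j=1}^Jd_j.
\]
Since $d_j\equiv d_j^2$ modulo $2$, the first equation shows that $\sum_{j=1}^Jd_j$ is even. By the second, $d_0$ is odd. The first equation then forces $J=0$, and the second gives $d_0=1$. Hence $u$ solves \eqref{equation}, with degree $8$ and $\cP(u)=128\pi$.

\emph{Step 4. The limit is not $V$.}
Suppose that $u=V$. Since $J=0$, the set $\Omega=\Omega_{n,L}$ is the annulus $L<r<R_n$. For large $L$ and then large $n$, we can write
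\[
 u_n=\rho_ne^{i(8\theta+\varphi_n)}\quad\text{in }\Omega,\qquad \tfrac12\le\rho_n\le1,
\]
where $\varphi_n$ is single valued and vanishes on $\partial B_{R_n}$. On the positive real axis $u_n$ is real, so $\varphi_n$ takes values in $\pi\mathbb Z$ there and is zero by continuity. The convergence $u_n\to V$ therefore implies that $\varphi_n\to0$ in $C^1(\{L\le r\le2L\})$.

The equation gives $\operatorname{div}(\rho_n^2(8\nabla\theta+\nabla\varphi_n))=0$. Thus $\varphi_n$ minimizes $\int_\Omega\rho_n^2|8\nabla\theta+\nabla\varphi|^2$ among the functions $\varphi$ with its boundary values. We compare it with $\chi\varphi_n$, where $\chi$ is a fixed cutoff which equals one on $B_L$ and vanishes outside $B_{2L}$. Since $\rho_n\le1$, we obtain
\[
 \frac12\int_\Omega\rho_n^2|8\nabla\theta+\nabla\varphi_n|^2\,dx
 \le64\pi\log\frac{R_n}L+o(1)\qquad(n\to\infty).
\]
For the modulus, we test \eqref{heq} with $h_n$ on $\Omega$ and use \eqref{four}:
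\[
 \int_\Omega|\nabla\rho_n|^2\,dx\le\int_\Omega|\nabla h_n|^2\,dx
 \le C\|h_n\|_{L^2(\Omega)}+\int_{\partial B_L}h_n|\partial_rh_n|.
\]
As $n\to\infty$, the last integral tends to the corresponding integral for $V$, which is $O(L^{-4})$ by \eqref{profile}. These two estimates and \eqref{noneck} give
\[
 \limsup_{n\to\infty}\cE(u_n)\le E(V;B_L)-64\pi\log L-\gamma+\varepsilon(L),
\]
where $\varepsilon(L)\to0$ as $L\to\infty$. The whole right side tends to zero, which contradicts $\cE(u_n)\ge\alpha$.
\end{proof}

\section{The energy near the radial vortex}\label{near}

The purpose of this section is to show that $V$ is a strict local minimizer of $\cE$ under three linear constraints, with constants independent of $R$. We first treat a scalar quadratic form, and then reduce the general case to it by Fourier series.

We extend each $u\in X_R$ by $e^{8i\theta}$ outside $B_R$. Then $\cE(u)$ is the limit of $E(u;B_T)-E(V;B_T)$ as $T\to\infty$. Put $w=u-V$, expand the energy, and use the equation for $V$ to remove the linear term. The boundary term on $\partial B_T$ tends to zero by \eqref{profile}, and we obtain the identity
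\begin{equation}\label{expand}
 \cE(u)=\frac12\int_{\R^2}\big(|\nabla w|^2-(1-f^2)|w|^2\big)\,dx
 +\frac14\int_{\R^2}\big(2V\cdot w+|w|^2\big)^2\,dx.
\end{equation}
We measure $w$ in the norm
\[
 \|w\|^2=\int_{\R^2}\Big(|\nabla w|^2+\frac{|w|^2}{1+r^2}\Big)\,dx.
\]
Let $r_1<r_2<r_3$ be the first three positive zeros of $J_0$. We recall that $r_3=8.6537\ldots$ \cite[Table~9.5]{AS}, so $64/r_3^2<6/7$. For $R>r_3$, let $\Pi u\in\R^3$ be the vector of the averages of $u$ over the circles $\partial B_{r_1}$, $\partial B_{r_2}$ and $\partial B_{r_3}$. These averages are real because $u$ is symmetric.

In what follows $t=\log r$, and a dot denotes $d/dt$. Define
\[
 \fp=\frac{r^2(1-f^2)}{64},\qquad g=\min\Big\{\frac{r^2f^2}{64},15\Big\},
 \qquad W=-\fp+\frac{3g}{3+g}.
\]
The equation for $f$ reads $\ddot f=64(1-\fp)f$, and Lemma~\ref{barrier} shows that $\fp\le13/12$. We shall twice use Picone's inequality. If $\psi>0$ on an interval $I$ and $\ddot\psi/\psi$ is bounded, then
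\begin{equation}\label{picone}
 \int_I\Big(\dot v^2+\frac{\ddot\psi}\psi v^2\Big)\,dt\ge0\qquad\text{for all }v\in H^1_0(I).
\end{equation}
Indeed, for compactly supported $v$ the left side equals $\int_I\psi^2|\partial_t(v/\psi)|^2\,dt$.

\begin{lemma}\label{scalar}
Let $a$ be a real radial function with $\|a\|<\infty$ and $a(r_1)=a(r_2)=a(r_3)=0$. Then
\[
 \int_\R(\dot a^2+64Wa^2)\,dt\ge c\int_\R ga^2\,dt.
\]
\end{lemma}

\begin{proof}
The three circles divide $B_{r_3}$ into the first three nodal domains of $J_0(r)$. In each of them the first Dirichlet eigenvalue of $-\Delta$ equals one. Hence $\int_0^{r_3}(a'^2-a^2)r\,dr\ge0$. Since $64W\ge-r^2+64g$, it follows that
\[
 \int_{\{r<r_3\}}(\dot a^2+64Wa^2)\,dt\ge64\int_{\{r<r_3\}}ga^2\,dt.
\]

For $r\ge r_3$, the variable $s=64/r^2$ lies in a compact subset of $[0,6/7)$. The bound $\fp\le13/12$ gives $g\ge\min\{15,\,s^{-1}-13/12\}>0$, and therefore
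\[
 16W\ge\min\Big\{\frac{68}3,\ \frac{92}3-\frac{1728s}{12+23s}\Big\}.
\]
Lemma~\ref{tail} provides a positive function $\psi$ with $\ddot\psi=4M(s)\psi$, where $M$ is continuous on $[0,6/7)$ and strictly smaller than this minimum. Thus $16W-M\ge c$ for $r\ge r_3$, and \eqref{picone} gives
\[
 \int_{\{r>r_3\}}(\dot a^2+64Wa^2)\,dt\ge4c\int_{\{r>r_3\}}a^2\,dt.
\]
Since $g\le15$, the lemma follows.
\end{proof}

The truncation in the definition of $g$ lets us control the nonlinear terms in \eqref{expand} by the norm $\|w\|$.

\begin{proposition}\label{coercive}
There are $\delta,c_0>0$, independent of $R>r_3$, such that
\[
 \cE(u)\ge c_0\|u-V\|^2
\]
for every $u\in X_R$ with $\Pi u=0$ and $\|u-V\|\le\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to a quadratic form.}
Let $w=u-V$ and $m=64g/(r^2f^2)$. Then $0<m\le1$ and $m\le C/(1+r^2)$. We have
\[
 \tfrac14(2V\cdot w+|w|^2)^2\ge\tfrac m4(2V\cdot w+|w|^2)^2\ge m(V\cdot w)^2-m|w|^3.
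\]
The Sobolev inequality on $B_1$ and on the rescaled dyadic annuli gives $\int m|w|^3\,dx\le C\|w\|^3$. By \eqref{expand}, therefore, $\cE(u)\ge\frac12Q(w)-C\|w\|^3$, where
\[
 Q(w)=\int_{\R^2}\big(|\nabla w|^2-(1-f^2)|w|^2+2m(V\cdot w)^2\big)\,dx.
\]
It suffices to prove that $Q(w)\ge c\|w\|^2$.

\emph{Step 2. Fourier series.}
By symmetry, $w=\sum_{n\in\mathbb Z}w_n(r)e^{8in\theta}$ with real coefficients $w_n$. The condition $\Pi u=0$ means that $w_0$ vanishes at $r_1,r_2,r_3$. Integrating in $\theta$, we find
\[
 \frac{Q(w)}{2\pi}=\sum_{n\in\mathbb Z}\int_\R\big(\dot w_n^2+64(n^2-\fp)w_n^2\big)\,dt
 +64\int_\R g\Big(2w_1^2+\sum_{k\ge1}(w_{1+k}+w_{1-k})^2\Big)\,dt.
\]
For $n\ne0$ we have $w_n\in H^1(\R,dt)$. By \eqref{picone} with $\psi=f$, the $n$th term of the first sum is then at least $64(n^2-1)\int w_n^2\,dt$. We discard the terms with $k\ge3$ and use the identity
\[
 3w_2^2+g(w_2+w_0)^2=\frac{3g}{3+g}w_0^2+(3+g)\Big(w_2+\frac{gw_0}{3+g}\Big)^2.
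\]
The result is
\begin{align*}
 \frac{Q(w)}{2\pi}\ge{}&\int_\R(\dot w_0^2+64Ww_0^2)\,dt
 +64\int_\R(3+g)\Big(w_2+\frac{gw_0}{3+g}\Big)^2dt\\
 &+64\int_\R\Big(2gw_1^2+g(w_3+w_{-1})^2+3\sum_{n\notin\{-1,0,1,2\}}w_n^2\Big)\,dt.
\end{align*}
By Lemma~\ref{scalar}, the first integral controls $\int gw_0^2\,dt$. The second then controls $\int gw_2^2\,dt$. Since $g\le15$, the third controls the sum of $\int gw_n^2\,dt$ over the remaining $n$. Hence
\begin{equation}\label{weak}
 Q(w)\ge c\int_{\R^2}\frac g{r^2}|w|^2\,dx.
\end{equation}

\emph{Step 3. The full norm.}
Let $0<\varepsilon<1$. Outside $B_\varepsilon$ we have $(1+r^2)^{-1}\le C_\varepsilon g/r^2$, while
\[
 \int_{B_\varepsilon}|w|^2\,dx\le C\varepsilon\|w\|_{L^4(B_1)}^2\le C\varepsilon\|w\|^2.
\]
Using $1-f^2\le C/(1+r^2)$ and \eqref{weak}, we obtain
\[
 \|w\|^2\le Q(w)+C\int_{\R^2}\frac{|w|^2}{1+r^2}\,dx\le C_\varepsilon Q(w)+C\varepsilon\|w\|^2.
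\]
A small fixed $\varepsilon$ completes the proof.
\end{proof}

\section{A symmetric mountain pass and the proof of the main theorem}\label{pass}

In this last section we construct the solutions required in Proposition~\ref{compact}. We use the involution
\[
 (\sigma u)(re^{i\theta})=-u(re^{i(\theta+\pi/8)})=-\overline{u(re^{i(\pi/8-\theta)})},
\]
where the second equality holds for symmetric $u$. It fixes $V$, maps $X_R$ to itself, and satisfies
\begin{equation}\label{sigma}
 \cE(\sigma u)=\cE(u),\qquad \|\sigma u-V\|=\|u-V\|,\qquad \Pi(\sigma u)=-\Pi u.
\end{equation}

We begin with a sphere of maps which have at most seven zeros in the closed sector.

\begin{lemma}\label{sphere}
For all large $R$ there is a map $\xi\mapsto u_\xi$ from the unit sphere $\Sph^3\subset\R^4$ to $X_R$, continuous in the uniform norm, such that
\[
 u_{-\xi}=\sigma u_\xi,\qquad E(u_\xi;B_R)\le56\pi\log R+C.
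\]
\end{lemma}

\begin{proof}
\emph{Step 1. Two functions of one variable.}
For $\xi\in\Sph^3$, set $b_0=0$ and $b_k=\frac14(\xi_1^2+\dots+\xi_k^2)$, so that $b_4=\frac14$. For each choice of sign, let
\[
 Z^\pm=\begin{cases}\{b_1,b_2,b_3\},&\pm\xi_4>0,\\ \{b_1,b_2,b_3,b_4\},&\pm\xi_4\le0,\end{cases}
 \qquad
 a^\pm_\xi(y)=\begin{cases}(\sgn\xi_k)\dist(y,Z^\pm),&b_{k-1}\le y<b_k,\\
 \pm\dist(y,Z^\pm),&y\ge b_4.\end{cases}
\]
The sign in front of the distance changes only at points of $Z^\pm$. Thus $a_\xi^\pm$ is Lipschitz on $[0,\infty)$, with slope of modulus one almost everywhere. The sets $Z^\pm$ depend continuously on $\xi$, because $b_3=b_4$ when $\xi_4=0$. At a point $y\notin Z^\pm$ the sign is locally constant in $\xi$. Hence $a^\pm_\xi(y)$ is continuous in $(\xi,y)$. Moreover,
\begin{equation}\label{three}
 \#Z^++\#Z^-\le7,\qquad a^\pm_{-\xi}=-a^\mp_\xi,\qquad
 a^+_\xi=a^-_\xi\ \text{ on }[0,\tfrac18].
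\end{equation}
The last property holds because each $y\le\frac18$ is at least as close to $b_3$ as to $b_4$.

\emph{Step 2. Maps on the sector.}
For $x=re^{i\theta}\in\overline{\Lambda\cap B_1}$, put
\[
 \theta_*=\min\{\theta,\pi/8-\theta\},\qquad y_1=r\cos\theta_*,\qquad y_2=r\sin\theta_*.
\]
On each half of the sector, $(y_1,y_2)$ are Cartesian coordinates along and across the adjacent side. Let $\chi(\theta)$ equal one on $[0,\pi/32]$, vanish on $[3\pi/32,\pi/8]$, and be affine in between. With $\beta(r)=\max\{2r-1,0\}$, define
\[
 F_\xi=(1-\beta)\big[\chi a^+_\xi(y_1)+(1-\chi)a^-_\xi(y_1)+iy_2\big]+\beta e^{8i\theta}.
\]
By the last property in \eqref{three}, the cutoff $\chi$ plays no role for $r\le\frac18$, so these maps are uniformly Lipschitz. They are real on $\partial\Lambda$, have positive imaginary part in $\Lambda$, and equal $e^{8i\theta}$ for $r=1$. We extend them symmetrically to $B_1$ and set
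\[
 u_\xi(x)=\frac{F_\xi(x/R)}{\max\{|F_\xi(x/R)|,1/R\}}.
\]
Then $u_\xi\in X_R$ depends continuously on $\xi$. Since $\chi(\pi/8-\theta)=1-\chi(\theta)$, the second property in \eqref{three} gives $u_{-\xi}=\sigma u_\xi$.

\emph{Step 3. The energy.}
Let $A$ be the compact set of points of $\overline{\Lambda\cap B_1}$ at which either $r\ge\frac12$, or $r\ge\frac18$ and $\pi/32\le\theta\le3\pi/32$. For $r\ge\frac12$, the map $F_\xi$ is positive on the side $\theta=0$ and negative on the side $\theta=\pi/8$. It therefore has no zero in $A$, and $|F_\xi|\ge c$ there, uniformly in $\xi$. For large $R$ we thus have $|u_\xi|=1$ and $|\nabla u_\xi|\le C/R$ on the dilated set $RA$, so that $E(u_\xi;RA)\le C$.

Outside $A$, we have $F_\xi=a^+_\xi(y_1)+iy_2$ on the half of the sector next to $\theta=0$, and $F_\xi=a^-_\xi(y_1)+iy_2$ on the other half. Hence $\nabla F_\xi$ is an orthogonal matrix almost everywhere, and $|F_\xi|$ is the distance to $Z^+$ or to $e^{i\pi/8}Z^-$, respectively. Let
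\[
 Z=R\,(Z^+\cup e^{i\pi/8}Z^-)\subset\partial\Lambda.
\]
On $(\Lambda\cap B_R)\setminus RA$, the energy density of $u_\xi$ is then at most
\[
 \sum_{z\in Z}\Big(\frac1{2|x-z|^2}\mathbf 1_{\{|x-z|\ge1\}}+2\cdot\mathbf 1_{\{|x-z|<1\}}\Big).
\]
The sector is convex, so it lies in a half plane whose boundary passes through any given $z\in Z$. Each term of the sum therefore has integral at most $\frac\pi2\log(2R)+2\pi$ over $\Lambda\cap B_R$. There are at most seven terms and sixteen copies of the sector, which gives the stated bound.
\end{proof}

We now fill this sphere with a ball and deform the ball by the heat flow. We use the Borsuk--Ulam theorem in the following form \cite[\S4]{Deimling}: if $O\subset\R^4$ is a bounded open neighborhood of zero with $O=-O$, then every odd continuous map $\partial O\to\R^3$ has a zero.

\begin{proposition}\label{exist}
Let $\alpha=c_0\delta^2$, with $c_0$ and $\delta$ as in Proposition~\ref{coercive}. For all large $R$ there is a solution $u$ in $X_R$ with $\cE(u)\ge\alpha$.
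\end{proposition}

\begin{proof}
\emph{Step 1. The initial family.}
The map $u^0=V/f(R)$ belongs to $X_R$ and is fixed by $\sigma$. By \eqref{profile}, we have
\[
 \|u^0-V\|^2=O(R^{-4}\log R),\qquad \int_{\R^2}(|u^0|^2-f^2)^2\,dx=O(R^{-2}).
\]
Hence $\cE(u^0)\to0$ as $R\to\infty$, by \eqref{expand}. Lemma~\ref{sphere} gives $\cE(u_\xi)\le-8\pi\log R+C$. We fix any $R$ so large that
\[
 \|u^0-V\|<\delta,\qquad \cE(u^0)<\alpha,\qquad \cE(u_\xi)<0\quad\text{for all }\xi\in\Sph^3.
\]
Let $D$ be the closed unit ball of $\R^4$, and define $\Gamma:D\to X_R$ by
\[
 \Gamma(\lambda\xi)=(1-\lambda)u^0+\lambda u_\xi\qquad(0\le\lambda\le1,\ \xi\in\Sph^3).
\]
This map is continuous in the uniform norm, and $\Gamma(-\eta)=\sigma\Gamma(\eta)$ for all $\eta\in D$.

\emph{Step 2. The heat flow.}
For $u\in X_R$, let $\Phi_\tau u=v(\cdot,\tau)$, where
\[
 \partial_\tau v=\Delta v+v(1-|v|^2)\ \text{ in }B_R,\qquad
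 v=e^{8i\theta}\ \text{ on }\partial B_R,\qquad v(\cdot,0)=u.
\]
The properties we need are standard; see \cite{Henry}. The maximum principle gives $|v|\le1$, so the flow exists for all $\tau\ge0$. By uniqueness, it preserves symmetry and commutes with $\sigma$. In $\Lambda\cap B_R$, the function $\operatorname{Im}v$ solves a linear parabolic equation with nonnegative data, so it stays nonnegative. Hence $\Phi_\tau$ maps $X_R$ to itself. Each trajectory is continuous in $H^1$ on $[0,\infty)$, and
\begin{equation}\label{dissipate}
 \frac d{d\tau}\cE(\Phi_\tau u)=-\|\partial_\tau v\|_{L^2(B_R)}^2.
\end{equation}
The difference of two trajectories solves a linear heat equation with bounded coefficients and zero boundary values. Therefore $\Gamma_\tau=\Phi_\tau\circ\Gamma$ is continuous from $D$ to $H^1(B_R)$ for each $\tau>0$.

\emph{Step 3. The intersection.}
The maps $\Phi_\tau u^0$ are fixed by $\sigma$, so $\Pi(\Phi_\tau u^0)=0$ by \eqref{sigma}. Their renormalized energy is less than $\alpha$. By Proposition~\ref{coercive}, this trajectory never reaches distance $\delta$ from $V$. Thus, for each $\tau>0$, the set
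\[
 O=\{\eta\in\R^4:|\eta|<1,\ \|\Gamma_\tau(\eta)-V\|<\delta\}
\]
is an open neighborhood of zero. By \eqref{sigma}, we have $O=-O$, and $\Pi\circ\Gamma_\tau$ is odd. Hence there is $\eta\in\partial O$ with $\Pi(\Gamma_\tau(\eta))=0$.

At this point $\|\Gamma_\tau(\eta)-V\|\le\delta$, so $\cE(\Gamma_\tau(\eta))\ge0$ by Proposition~\ref{coercive}. This excludes $|\eta|=1$, where the energy is negative. Therefore $\|\Gamma_\tau(\eta)-V\|=\delta$, and the same proposition gives $\cE(\Gamma_\tau(\eta))\ge\alpha$.

\emph{Step 4. The solution.}
The compact sets $\{\eta\in D:\cE(\Gamma_\tau(\eta))\ge\alpha\}$ are nonempty by Step~3, and they decrease as $\tau$ increases. Let $\eta$ belong to all of them, and put $v(\cdot,\tau)=\Gamma_\tau(\eta)$. By \eqref{dissipate}, there are times $\tau_k\to\infty$ at which $\partial_\tau v\to0$ in $L^2(B_R)$. The maps $v(\cdot,\tau_k)$ are then bounded in $H^2(B_R)$. A subsequence converges in $H^1(B_R)$ to a solution $u$ in $X_R$, and $\cE(u)\ge\alpha$.
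\end{proof}

The main theorem follows by letting the radius tend to infinity.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{exist} along a sequence $R_n\to\infty$, and then Proposition~\ref{compact}. We obtain a smooth solution $u\ne V$ of \eqref{equation}, with degree $8$ and with $\cP(u)=128\pi=2\pi\cdot8^2$. As a locally uniform limit of elements of $X_{R_n}$, it is symmetric and satisfies $|u|\le1$ and $\operatorname{Im}u\ge0$ in $\Lambda$.

In $\Lambda$ we have $-\Delta\operatorname{Im}u=(1-|u|^2)\operatorname{Im}u\ge0$. If $\operatorname{Im}u$ vanished identically there, then $u$ would be real by symmetry and would have degree zero. The strong maximum principle therefore gives $\operatorname{Im}u>0$ in $\Lambda$.

Finally, suppose that $u=\zeta V(\,\cdot-a\,)$ with $|\zeta|=1$. Then $a$ is the only zero of $u$, so it is fixed by the rotation by $\pi/4$, and $a=0$. The reflection symmetry makes $\zeta$ real, and the sign of $\operatorname{Im}u$ gives $\zeta=1$. This contradicts $u\ne V$.
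\end{proof}

\appendix
\section{Radial inequalities}\label{radialineq}

This appendix contains the two facts used in Lemma~\ref{scalar}. As before, $s=64/r^2$ and a dot denotes $r\,d/dr$. We put $\Theta=s\,d/ds$, so that $\ddot v=4\Theta^2v$.

\begin{lemma}\label{barrier}
For every $r>0$ we have $\fp=r^2(1-f^2)/64\le13/12$.
\end{lemma}

\begin{proof}
Let
\[
 P=1+\frac s2+\frac{s^2}2+\frac85s^4,\qquad G=\frac1P,\qquad
 \fq=\frac{r^2(1-G^2)}{64}=\frac{P^2-1}{sP^2}.
\]
We show that $G\le f$ and that $\fq\le13/12$. The computations use
\begin{align*}
 P^2&=1+s+\tfrac54s^2+\tfrac12s^3+\tfrac{69}{20}s^4+\tfrac85s^5+\tfrac85s^6+\tfrac{64}{25}s^8,\\
 \frac{P^2\ddot G}{4G}=2(\Theta P)^2-P\Theta^2P
 &=-\tfrac12s-\tfrac74s^2+\tfrac34s^3-\tfrac{123}5s^4-\tfrac45s^5+\tfrac{48}5s^6+\tfrac{1024}{25}s^8.
\end{align*}
First,
\begin{align*}
 &\frac{1600P^2}s\Big(\frac{\ddot G}{64G}+\fq-1\Big)\\
 &\qquad=350-1375s+4795s^2-5420s^3-80s^4-1600s^5+4096s^6\\
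 &\qquad=(4s-3)^2\big[256s^4+284s^3+(277s^2-83s+7)\big]+(198s^2-460s+287).
\end{align*}
Both quadratics in parentheses have negative discriminant. Hence $\ddot G\ge64(1-\fq)G$. Since $\ddot f=64(1-\fp)f$, the function $Y=f\dot G-G\dot f=f^2\partial_t(G/f)$ satisfies
\[
 \dot Y\ge64(\fp-\fq)fG=r^2fG(G^2-f^2),\qquad \lim_{r\to0}Y=0.
\]
Suppose that the set $\{G>f\}$ has a component. At its left end we have $Y\ge0$, and $Y$ increases strictly along it. Thus $G/f$ increases on this component, which must then extend to infinity. This is impossible, because $G/f\to1$ as $r\to\infty$. Therefore $G\le f$, that is, $\fp\le\fq$.

Second,
\begin{align*}
 1200P^2\big(\tfrac{13}{12}-\fq\big)
 ={}&100-200s+1025s^2-3490s^3+2565s^4\\
 &+160s^5+2080s^6-3072s^7+3328s^8\\
 ={}&\big(1-\tfrac95s\big)^2(100+160s+1277s^2+588s^3+544s^4+213s^5)\\
 &+\tfrac1{25}s^3(20+8s+7s^2+6s^3+22s^4)+s^6(1084-3763s+3328s^2).
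\end{align*}
The last quadratic is positive, since $3763^2=14160169$ is less than $4\cdot1084\cdot3328=14430208$. Hence $\fq\le13/12$.
\end{proof}

The second lemma supplies the comparison function for the region $r\ge r_3$.

\begin{lemma}\label{tail}
For $0<s<6/7$, the positive function $\psi=(6-7s)s^{14/3}e^{-6s}$ satisfies $\ddot\psi=4M(s)\psi$, where
\[
 M(s)=\frac{196}9-74s+36s^2-\frac s{3(6-7s)}.
\]
Moreover, for $0\le s<6/7$,
\[
 M(s)<\min\Big\{\frac{68}3,\ \frac{92}3-\frac{1728s}{12+23s}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\frac{14}3-6s$ and $\mu=7s/(6-7s)$. Then $\Theta\psi/\psi=\ell-\mu$ and $\Theta\mu=\mu+\mu^2$, so
\[
 \frac{\Theta^2\psi}\psi=\ell^2-6s-\mu(2\ell+1)=\ell^2-18s-\frac s{3(6-7s)}=M(s).
\]
On the stated interval, $M\le196/9<68/3$. For the other bound we compute
\begin{align*}
 &9(12+23s)(6-7s)\Big(\frac{92}3-\frac{1728s}{12+23s}-M(s)\Big)\\
 &\qquad=5760-41004s+108689s^2-124722s^3+52164s^4\\
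 &\qquad=(228s^2-273s+75)^2+(135-54s-40s^2-234s^3+180s^4).
\end{align*}
The last polynomial is decreasing on $[0,6/7]$, because $720s^3\le702s^2$ there. Its value at $s=6/7$ is $21915/2401>0$.
\end{proof}

\end{document}
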